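\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NS}{\textsc{Nash Stability}}
\newcommand{\CNS}{\textsc{Connected Nash Stability}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\Neq}{\mathrm{Neq}}
\newcommand{\Cmp}{\mathrm{Cmp}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Sel}{\mathrm{Sel}}

\title{The Exact Exponent of Nash Stability\\ for Treewidth and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanaka and Lampis showed that the existence of a Nash stable partition in an additively separable hedonic game of treewidth $t$ and maximum degree $\Delta$ can be decided with parameter dependence $(t\Delta)^{O(t\Delta)}$. They gave matching lower bounds under the ETH for certain combinations of $t$ and $\Delta$.

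We determine the exponent, including its leading constant. For weights of absolute value at most $W$, we solve the problem with dependence
\[
\bigl(t\cdot\min\{W,\Delta\}\bigr)^{(1+o(1))(\lfloor\Delta/2\rfloor+1)t}.
\]
For $W\ge\Delta\ge3$ this is optimal under the Primal Pathwidth SETH, whatever the relative size of $t$ and $\Delta$, and even for pathwidth. It is also optimal for smaller weights, down to $\pm1$, when $\Delta\le 2^{t^{o(1)}}$. The pathwidth lower bound is in fact equivalent to the hypothesis. Up to a constant factor in the exponent, it needs only $\mathrm{FPT}\ne\mathrm{W}[1]$. Neither result uses the ETH, whose refutation has recently been announced.

We also answer a question of Hanaka and Lampis by showing that, when coalitions must be connected, the right dependence is $t^{\Theta(t\Delta)}$.
\end{abstract}

\section{Introduction}

In an Additively Separable Hedonic Game (ASHG) the agents are the vertices of a weighted digraph. They are partitioned into coalitions, and each agent receives the total weight of her arcs into her own coalition. \NS\ asks for a partition in which nobody gains by moving to another coalition or by leaving to be alone.

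Peters \cite{Peters} began the study of this problem for the parameters treewidth $t$ and maximum degree $\Delta$. Hanaka and Lampis \cite{HL} gave an algorithm with dependence $(t\Delta)^{O(t\Delta)}$. Under the Exponential Time Hypothesis (ETH) they proved three lower bounds in terms of the pathwidth $p$. These exclude $(p\Delta)^{o(p\Delta)}$ in general, $\Delta^{o(\Delta)}$ for constant $p$, and $p^{o(p)}$ for constant $\Delta$.

Several questions remained. The constant in the exponent was unknown. None of the three bounds excludes dependence $\Delta^{O(t\Delta)}t^{O(t)}$, which would be a large improvement when, say, $\Delta=\log t$. The first two bounds use weights exponential in $\Delta$. Finally, a refutation of the ETH was announced in October 2026 \cite{noETH}. If it is correct, all three statements are vacuous.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
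Problem & Algorithms & Lower Bounds\\
\hline
General, & $(t\Delta)^{O(t\Delta)}$ \cite{HL} & no $(p\Delta)^{o(p\Delta)}$ (ETH) \cite{HL}\\
earlier work & $(t\Delta)^{(1+\eps)\lfloor2\Delta/3+1\rfloor t}$ \cite{HL,LL} & \\
\hline
General & $2^{(1+\eps)F(t,\Delta,W)}$ (Thm.~\ref{thm:alg}) & no $2^{(1-\eps)F(p,\Delta,W)}$ (pw-SETH, Cor.~\ref{cor:seth})\\
 & & no $2^{o(F(p,\Delta,W))}$ ($\mathrm{FPT}\ne\mathrm W[1]$, Cor.~\ref{cor:w1})\\
\hline
Connected & $t^{O(t\Delta)}$ (Thm.~\ref{thm:conn}) & no $p^{o(p\Delta)}$ ($\mathrm{FPT}\ne\mathrm W[1]$, Thm.~\ref{thm:conn})\\
\hline
\end{tabular}
\caption{Parameter dependence, with $F$ as in \eqref{eq:F}.}\label{tbl}
\end{table}

\paragraph{Summary of Results}
Our results are listed in Table~\ref{tbl}. Let $W$ bound the absolute values of the weights, and define
\begin{equation}\label{eq:F}
F(t,\Delta,W)=\bigl(\lfloor\Delta/2\rfloor+1\bigr)\,t\,\log\bigl(t\cdot\min\{W,\Delta\}\bigr).
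\end{equation}
We solve \NS\ with dependence $2^{(1+o(1))F}$, where the $o(1)$ term vanishes as $t\to\infty$, uniformly in $\Delta$ and $W$ (Theorem~\ref{thm:alg}). For unit weights, this removes $\Delta$ from the base.

Our main result is a matching reduction (Theorem~\ref{thm:red}). For $p$ large, it turns a formula of pathwidth $(1-\eps)F(p,\Delta,W)$ into a game of pathwidth $p$, degree $\Delta$ and weights at most $W$. When $W=\Delta$, the parameters $p$ and $\Delta\ge3$ can be chosen independently. For smaller $W$ we need a mild upper bound on $\Delta$.

It follows that the algorithm is optimal under the Primal Pathwidth SETH (pw-SETH) of Lampis \cite{pwSETH}. For example, the complexity on subcubic graphs is $t^{(2+o(1))t}$, already for weights $\pm1$. No weaker hypothesis would suffice: if the pw-SETH fails, the algorithm can be improved on path decompositions (Corollary~\ref{cor:seth}). The same reduction recovers the three lower bounds of \cite{HL} from $\mathrm{FPT}\ne\mathrm W[1]$, with weights at most $\Delta$, and covers the ranges between them (Corollary~\ref{cor:w1}).

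Hanaka and Lampis asked whether $(t\Delta)^{\Theta(t\Delta)}$ is also the right dependence for \CNS. We show that the answer is $t^{\Theta(t\Delta)}$ (Theorem~\ref{thm:conn}). The two expressions differ when $\Delta$ is superpolynomial in $t$.

\paragraph{Related work}
The closest work after \cite{HL} is that of Lampis and Lu \cite{LL} on graphical games with $\alpha$ strategies. They obtain dependence $\alpha^{\lfloor2\Delta/3+1\rfloor t}$ and $\alpha^{\lfloor\Delta/2+1\rfloor p}$, and show that the second bound is tight under the pw-SETH for odd $\Delta$. Together with the coloring lemma of \cite{HL}, their results give the second row of Table~\ref{tbl}. They also give our upper bound in the special case of pathwidth and $W\ge\Delta$. We use their idea of storing the smaller side of each neighborhood. Their lower bound does not transfer to ASHGs, which have neither named strategies nor arbitrary payoff tables.

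The pw-SETH follows from the assumption that satisfiability of $N$-variable CNFs of unbounded clause width needs time $2^{(1-o(1))N}$. That assumption remains open after the announced refutation of the ETH \cite{SH}. Molter \cite{Molter} recovers treewidth lower bounds for other problems from $\mathrm{FPT}\ne\mathrm W[1]$, and Corollary~\ref{cor:w1} takes the same route. For core stability under our parameters, see \cite{HKL}.

\section{Preliminaries}

An ASHG is a digraph $G=(V,E)$ on $n$ vertices with integer weights $w(u,v)$, which are zero on non-arcs. As in \cite{HL}, arcs of weight zero are allowed. Degrees, neighborhoods $N(x)$, connectivity and widths refer to the underlying simple graph. The utility of $x$ for a set $S$ is $\sum_{u\in S\setminus\{x\}}w(x,u)$. A partition is \emph{stable} if the utility of each agent for her own coalition is non-negative and at least her utility for any other coalition. \CNS\ also requires every coalition to be connected.

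Decompositions are part of the input, and logarithms are binary. The numbers $t\ge2$, $\Delta\ge3$ and $W\ge1$ are upper bounds on the width, the degree and the absolute weights. We write
\[
d=\lfloor\Delta/2\rfloor,\qquad M=\min\{W,\Delta\},\qquad Q=tM,
\]
so that $2^F=Q^{(d+1)t}$. For path decompositions, $p$ replaces $t$.

The \emph{width} of a CNF formula $\phi$ is the width $\pi$ of a given path decomposition of its primal graph. The pw-SETH \cite{pwSETH} says that there is no $\eps>0$ for which 3-SAT can be solved in time $2^{(1-\eps)\pi}|\phi|^{O(1)}$. Splitting long clauses in the usual way raises the width by $O(1)$, so the restriction to 3-CNF is immaterial.

\section{Parameterization by Treewidth and Degree}

The factor $d+1$ has a simple meaning. An agent lying on a separator can force $d$ neighbors on one side to be in the same coalitions as $d$ neighbors on the other side. Her own coalition is visible from both sides as well. Section~\ref{sec:alg} shows that she cannot usefully convey more than this, even at a join node. Section~\ref{sec:lb} shows that essentially all of this capacity can be used.

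\subsection{Faster FPT Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For every $\eps>0$ there are a constant $t_0$ and an algorithm that solves \NS\ in time $2^{(1+\eps)F(t,\Delta,W)}(n+\log W)^{O(1)}$ for all $t\ge t_0$, $\Delta\ge3$ and $W\ge1$.
\end{theorem}

The stability of an agent depends only on the signs of $\{-1,0,1\}$-combinations of her at most $\Delta$ outgoing weights. By the theorem of Frank and Tardos \cite{FT}, we can compute in polynomial time integers of $O(\Delta^3)$ bits for which all these signs are the same. We do so whenever it reduces the largest absolute weight of the agent. Setting $\lambda=\min\{\Delta,\log(2\Delta W)\}\ge2$, we may therefore assume $\log(2\Delta W)\le\lambda^{O(1)}$.

Let $k=(t+1)(\Delta+1)\le4t\Delta$. Fix a vertex $x$ and a coloring $c:V\to[k]$. The \emph{profile} of $A\subseteq N(x)$ is the vector $\alpha\in\mathbb Z^k$ with $\alpha(j)=\sum_{u\in A,\,c(u)=j}w(x,u)$. Let $P(A)$ be the set of profiles of $A$ over all colorings. We say that $x$ is \emph{content} with $\alpha$ if $\alpha(c(x))\ge0$ and $\alpha(c(x))\ge\alpha(j)$ for all $j$.

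\begin{lemma}[\cite{HL}]\label{lem:color}
A stable partition exists if and only if there is a coloring $c:V\to[k]$ in which every $x$ is content with the profile of $N(x)$.
\end{lemma}

\begin{proof}
The classes of such a coloring form a stable partition. Conversely, the stability of $x$ depends only on the partition induced on $N[x]$. So we may split the coalitions of a stable partition into their components in $G^2$. Replacing each bag by its closed neighborhood gives a decomposition of $G^2$ with bags of size at most $k$. The bags meeting a coalition form a subtree, and each node lies in at most $k$ of these subtrees. Color the subtrees greedily from the root, so that intersecting subtrees get different colors. The coloring and the partition then agree on every $N[x]$.
\end{proof}

\begin{lemma}\label{lem:count}
For $\tau\ge1$, the colorings of $A$ from a fixed set of at most $4\tau\Delta$ colors produce at most $2^{O(\Delta)}(\tau M)^{|A|}$ profiles. In particular, $|P(A)|\le2^{O(\Delta)}Q^{|A|}$.
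\end{lemma}

\begin{proof}
Let $a=|A|\ge1$. If $M=\Delta$, count the colorings. Otherwise, a profile is determined by a multiset of $a$ pairs (color, weight), drawn from at most $12\tau W\Delta$ pairs. The number of such multisets is at most $(13e\tau W\Delta/a)^a\le(13e\tau W)^ae^\Delta$.
\end{proof}

Adding one neighbor at a time, we can list $P(A)$ in time $Q^{O(\Delta)}$.

\paragraph{States.}
Fix $x$ and its color. Call $A\subseteq N(x)$ \emph{light} if $|A|\le d$, and \emph{heavy} otherwise. The complement of a heavy set is light. We define the \emph{states} of $A$, and when a profile $\alpha\in P(A)$ \emph{fits} a state $\sigma$.
\begin{itemize}
\item If $A$ is light, the states are $P(A)$, and $\alpha$ fits $\sigma$ if $\alpha=\sigma$.
\item If $A$ is heavy, the states are $P(N(x)\setminus A)$, and $\alpha$ fits $\sigma$ if $x$ is content with $\alpha+\sigma$.
\end{itemize}
In both cases there are at most $2^{O(\Delta)}Q^d$ states.

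Now let $A$ be the disjoint union of $A_1$ and $A_2$. Define a relation $\cR_x$ on triples $(\sigma_1,\sigma_2,\sigma_3)$ of states of $A_1,A_2,A$ as follows.
\begin{enumerate}
\item[(i)] If $A$ is light, require $\sigma_3=\sigma_1+\sigma_2$.
\item[(ii)] If $A_1$ is heavy, require $\sigma_1=\sigma_2+\sigma_3$. The case of heavy $A_2$ is symmetric.
\item[(iii)] If $A_1,A_2$ are light and $A$ is heavy, require that $x$ is content with $\sigma_1+\sigma_2+\sigma_3$.
\end{enumerate}
In each case the definitions give, for all $\alpha_1\in P(A_1)$ and $\alpha_2\in P(A_2)$,
\begin{equation}\label{eq:fit}
\alpha_1+\alpha_2\text{ fits }\sigma_3\iff
\exists\,\sigma_1,\sigma_2:\ (\sigma_1,\sigma_2,\sigma_3)\in\cR_x,\ \alpha_1\text{ fits }\sigma_1,\ \alpha_2\text{ fits }\sigma_2 .
\end{equation}

\paragraph{The dynamic program.}
Take a nice tree decomposition with empty root and leaves in which each edge is introduced exactly once \cite{book}. At a given node, let $A(x)$ be the set of neighbors of $x$ whose edge to $x$ has been introduced at or below that node. A table entry specifies a color and a state of $A(x)$ for every $x$ in the bag. The entry is true if the coloring extends to the forgotten vertices so that each forgotten vertex is content and, for each $x$ in the bag, the profile of $A(x)$ fits its state. By Lemma~\ref{lem:color}, the entry at the root is the answer. Since $k^{t+1}\le Q^{t+1}2^{O(t\Delta)}$, a table has at most $2^{F+O(t\Delta)}Q^{O(\Delta)}$ entries.

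An introduced vertex receives any color and the zero state. When $x$ is forgotten we have $A(x)=N(x)$. If this set is light, we keep only the states with which $x$ is content. If it is heavy, nothing needs checking. When an edge $xy$ is introduced, we apply \eqref{eq:fit} to $x$ with $A_2=\{y\}$, whose profile is known from the color of $y$, and we do the same for $y$. These steps take time $Q^{O(\Delta)}$ per entry.

At a join node, fix the coloring of the bag $B$. Partial solutions of the two children then combine freely. By \eqref{eq:fit}, the new table is
\begin{equation}\label{eq:join}
T_3(\boldsymbol\sigma_3)=\bigvee_{\boldsymbol\sigma_1,\boldsymbol\sigma_2}\Bigl(T_1(\boldsymbol\sigma_1)\wedge T_2(\boldsymbol\sigma_2)\wedge\bigwedge_{x\in B}\bigl[(\sigma_{1,x},\sigma_{2,x},\sigma_{3,x})\in\cR_x\bigr]\Bigr).
\end{equation}

\paragraph{Join nodes.}
We evaluate \eqref{eq:join} through low-rank decompositions, a general method described in \cite{BCLP}. A \emph{decomposition of size $K$} of a ternary relation is an expression $\sum_{r=1}^Kf_{r,1}(\sigma_1)f_{r,2}(\sigma_2)f_{r,3}(\sigma_3)$, with integer-valued functions, that is positive on the relation and zero elsewhere. The next lemma restates the 3SUM algorithm of Kasliwal, Polak and Sharma \cite{KPS} in these terms.

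\begin{lemma}\label{lem:hash}
Let $Z_1,Z_2,Z_3$ be nonempty sets of integers in $[-U,U]$, where $U\ge1$, and let $N=|Z_1||Z_2||Z_3|$. The relation $z_1+z_2+z_3=0$ has a decomposition of size $O(\sqrt N\log(2NU))$, computable in time polynomial in $N$ and $\log U$.
\end{lemma}

\begin{proof}
A nonzero sum has at most $\log(3U)$ prime divisors. Hence one of the first $\lceil\sqrt N\rceil$ primes, say $\mathfrak p=O(\sqrt N\log 2N)$, divides the sum for at most $\sqrt N\log(3U)$ triples with nonzero sum. Call these triples false positives. Solving a Vandermonde system gives integers $\mu>0$ and $\mu_1,\dots,\mu_{3\mathfrak p}$ such that
\[
\sum_{r}\mu_rr^{e}=\mu\cdot[\mathfrak p\text{ divides }e]\qquad\text{for }0\le e<3\mathfrak p .
\]
Substitute $e=\sum_i(z_i\bmod\mathfrak p)$, which makes each term a product of the required form. Then subtract $\mu$ times the indicator of each false positive.
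\end{proof}

\begin{lemma}\label{lem:rank}
Each $\cR_x$ has a decomposition of size $Q^d\lambda^{O(\Delta)}\log t$, computable in time $(Q\lambda)^{O(\Delta)}$.
\end{lemma}

\begin{proof}
In cases (i) and (ii), a triple of $\cR_x$ is determined by the profiles of two disjoint sets of total size at most $d$. By Lemma~\ref{lem:count} we can use one term for each triple.

In case (iii), let $A_3=N(x)\setminus A$, so that $\sigma_i\in P(A_i)$ for $i=1,2,3$. By \cite{NSS} we can construct, in time $2^{O(\Delta)}k\log k$, a family of $2^{O(\Delta)}\log k$ maps $[k]\to[\Delta]$ such that every set of at most $\Delta$ colors is mapped injectively by one of them. Compose them with all maps $[\Delta]\to\{1,2,3\}$. The resulting family $\mathcal H$ has size $2^{O(\Delta)}\log k$ and realizes every labeling of at most $\Delta$ colors by $\{1,2,3\}$.

A \emph{certificate} consists of:
\begin{itemize}
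\item a set $J\subseteq[k]$ with $|J|\le d$, and a map $\chi\in\mathcal H$;
\item for each $i$, the total weight $\theta_i$ of a subset of $A_i$, such that $\theta=\theta_1+\theta_2+\theta_3\ge0$;
\item for each $j\in J$, integers $0\le\ell_j\le\log(2\Delta W)$ and $0\le e_j\le7$.
\end{itemize}
There are at most $(ek/d)^d\le(12et)^d$ choices for $J$. Hence there are $t^d\lambda^{O(\Delta)}\log t$ certificates. A certificate \emph{accepts} $(\sigma_1,\sigma_2,\sigma_3)$ if the following hold.
\begin{enumerate}
\item[(a)] For each $i$ we have $\sigma_i(c(x))=\theta_i$, and every $j\notin J$ with $\sigma_i(j)\ne0$ satisfies $\chi(j)=i$ and $\sigma_i(j)\le\theta$.
\item[(b)] For each $j\in J$ we have $\sum_i\lceil\sigma_i(j)/2^{\ell_j}\rceil+e_j=\lfloor\theta/2^{\ell_j}\rfloor$.
\end{enumerate}

An accepted triple lies in $\cR_x$. Indeed, the color of $x$ has total $\theta\ge0$. A color outside $J$ has at most one nonzero contribution, which is at most $\theta$. A color in $J$ has total at most $\theta$ by (b).

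Conversely, take a triple in $\cR_x$. Let $J$ be the set of colors at which at least two of the $\sigma_i$ are nonzero. Each such color uses at least two neighbors of $x$, so $|J|\le d$. Outside $J$ the three supports are disjoint and have total size at most $\Delta$. So (a) holds for a suitable $\chi$ and $\theta_i=\sigma_i(c(x))$. For $j\in J$, the slack $s=\theta-\sum_i\sigma_i(j)$ lies in $[0,2\Delta W]$. If $s<8$, take $\ell_j=0$ and $e_j=s$. Otherwise choose $\ell_j$ with $4\le s/2^{\ell_j}<8$. The four roundings in (b) lose less than $4$ in total, so the required $e_j$ lies in $\{0,\dots,7\}$.

It remains to decompose the set accepted by one certificate, since we can then add up these decompositions. Condition (a) constrains each $\sigma_i$ separately, so it can be multiplied into the functions. In each equation of (b), the two sides differ by at most $9\Delta W$. Combining the equations in base $20\Delta W$ gives a single equivalent equation $z_1+z_2+z_3=0$. Here $z_i$ has $O(\Delta\log(2\Delta W))$ bits and depends only on the restriction of $\sigma_i$ to $J$.

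Merge all colors outside $J$ into one and apply Lemma~\ref{lem:count} with $\tau=1$. This shows that $z_i$ takes at most $2^{O(\Delta)}M^{|A_i|}$ values. Lemma~\ref{lem:hash} now gives size $\lambda^{O(\Delta)}M^{\Delta/2}$. Since $M\le\Delta$, this is $\lambda^{O(\Delta)}M^d$. Multiplying by the number of certificates proves the lemma.
\end{proof}

\begin{proposition}\label{prop:elem}
\NS\ can be solved in time
\[
2^F\,(\lambda\log t)^{O(t\Delta)}\,Q^{O(\Delta)}\,(n+\log W)^{O(1)}.
\]
For path decompositions, the factor $(\lambda\log t)^{O(t\Delta)}$ can be replaced by $2^{O(t\Delta)}$.
\end{proposition}

\begin{proof}
Path decompositions have no join nodes, so only \eqref{eq:join} needs discussion. Let $K=Q^d\lambda^{O(\Delta)}\log t$ bound the numbers of states and the sizes of the decompositions $(f^x_{r,i})$ of the relations $\cR_x$. For $i=1,2$ and all tuples $\mathbf r=(r_x)_{x\in B}$ compute
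\[
\widehat T_i(\mathbf r)=\sum_{\boldsymbol\sigma_i}T_i(\boldsymbol\sigma_i)\prod_xf^x_{r_x,i}(\sigma_{i,x}).
\]
Then $\sum_{\mathbf r}\widehat T_1(\mathbf r)\widehat T_2(\mathbf r)\prod_xf^x_{r_x,3}(\sigma_{3,x})$ is positive exactly when $T_3(\boldsymbol\sigma_3)$ is true. Each of these three transforms can be applied one coordinate at a time (Yates's algorithm). This takes $O(tK^{t+2})$ operations on integers of $t(Q\lambda)^{O(\Delta)}$ bits. Multiply by the $k^{t+1}$ colorings of the bag.
\end{proof}

Since $F\ge\frac12t\Delta\log Q$, this elementary algorithm already has dependence $2^{(1+o(1))F}$ for pathwidth. It does so for treewidth whenever $\lambda=Q^{o(1)}$, for example if $\Delta=t^{o(1)}$ or $W=\Delta^{\Theta(1)}$.

For the remaining cases we combine Strassen's embedding of arbitrary tensors into matrix products \cite{Strassen} with a recent bound on rectangular matrix multiplication. This step uses nothing about hedonic games, and we claim no novelty for it. Let $\omega(a,b,c)$ be the exponent of multiplying an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix over $\mathbb Q$. This function is monotone, homogeneous and subadditive. Extending the bound $\omega\le9/4$ of \cite{ninefourths}, Uzna\'nski \cite{Uz} (see also \cite[Theorem 1.2]{ABZ}) proved a bound which implies
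\begin{equation}\label{eq:mm}
\omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}\qquad\text{for all }a,b,c>0 .
\end{equation}
We use these preprints only in the next lemma.

\begin{lemma}\label{lem:mm}
For every $\eps>0$ and all sufficiently large $t$, we can evaluate \eqref{eq:join} in time $Q^{(1/2+\eps)t\Delta}$.
\end{lemma}

\begin{proof}
Write $\cR_x\subseteq S_{x,1}\times S_{x,2}\times S_{x,3}$. In each of the cases (i)--(iii), these are the profile sets of three sets of size at most $d$ each and at most $\Delta$ in total. By Lemma~\ref{lem:count}, there are $D=2^{O(\Delta)}Q^\Delta$ and numbers $0<a_{x,i}\le1/2$ with $\sum_ia_{x,i}=1$ and $|S_{x,i}|\le D^{a_{x,i}}$.

Give each $x\in B$ an owner $o(x)\in\{1,2,3\}$, independently choosing $i$ with probability $a_{x,i}$. For $i<j$ let
\[
I_{ij}=\prod_{o(x)=i}S_{x,j}\times\prod_{o(x)=j}S_{x,i},\qquad
u_{ij}=\sum_{o(x)=i}a_{x,j}+\sum_{o(x)=j}a_{x,i}.
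\]
Then $|I_{ij}|\le D^{u_{ij}}$, and $u_{ij}$ has mean $\sum_x2a_{x,i}a_{x,j}$. By Chebyshev's inequality, some choice of owners puts all three $u_{ij}$ within $O(\sqrt t)$ of their means. We find one by trying all choices. By \eqref{eq:mm}, $\omega(2a_1a_3,2a_1a_2,2a_2a_3)\le1/2$ whenever $a_1+a_2+a_3=1$. Subadditivity gives $\omega(u_{13},u_{12},u_{23})\le t/2+O(\sqrt t)$.

In $T_1$, process the coordinates $x$ with owner $1$ one at a time. Replace the index $\sigma_{1,x}$ by the pair $(\sigma_{2,x},\sigma_{3,x})$, taking the disjunction over all $\sigma_{1,x}$ that complete the pair to a triple of $\cR_x$. This yields an $I_{13}\times I_{12}$ matrix. In the same way $T_2$ yields an $I_{12}\times I_{23}$ matrix. Their Boolean product is indexed by $\sigma_{3,x}$ for $o(x)\ne3$, and by $(\sigma_{1,x},\sigma_{2,x})$ for $o(x)=3$. Applying $\cR_x$ to the latter coordinates gives $T_3$.

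Because $a_{x,i}\le1-a_{x,i}$, every intermediate array obeys the size bound of one of the three matrices. These bounds are at most $D^{\omega(u_{13},u_{12},u_{23})}$. Finally, round each $u_{ij}$ up to a multiple of $\eps't$, for a small constant $\eps'$. Then finitely many matrix multiplication algorithms suffice, and the total time is $D^{(1/2+O(\eps'))t}$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $\Delta\le1/\eps$, then $\lambda$ is bounded and Proposition~\ref{prop:elem} applies. Otherwise use Lemma~\ref{lem:mm} for each of the $Q^{t+1}2^{O(t\Delta)}$ colorings of a join bag. For large $t$ the cost is $Q^{(1+O(\eps))(\Delta/2+1)t}$, and $\Delta/2+1\le(1+\eps)(d+1)$. Rescale $\eps$.
\end{proof}

\subsection{Tight Lower Bounds}\label{sec:lb}

Call a triple $(p,\Delta,W)$ \emph{$\delta$-admissible} if
\[
p\ge1/\delta,\qquad\Delta\ge3,\qquad1\le W\le\Delta,\qquad\Delta\le(pW)^{p^\delta}.
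\]
The last condition always holds if $W=\Delta$, and it holds for every $W$ if $\Delta\le2^{p^\delta}$. Nothing is lost by requiring $W\le\Delta$, since larger $W$ does not change $F$.

\begin{theorem}\label{thm:red}
For every $\eps>0$ there are $\delta>0$ and a polynomial-time algorithm with the following property. Its input is a $\delta$-admissible triple $(p,\Delta,W)$, in unary, and a 3-CNF formula $\phi$ of width at most $(1-\eps)F(p,\Delta,W)$. Its output is an ASHG with degree at most $\Delta$ and absolute weights at most $W$, together with a path decomposition of width at most $p$. The game has a stable partition if and only if $\phi$ is satisfiable.
\end{theorem}

We take three ideas from \cite{HL}: a palette of coalitions, agents whose utility must vanish on every coalition, and paths that reduce in-degrees. There are two new difficulties. An agent cannot distinguish neighbors of equal weight, so with small weights she transmits only \emph{sets} of coalitions. Also, the palette must have almost $p\Delta$ colors, so it must itself be stored in this compressed form. We handle both through an intermediate problem.

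Fix integers $g,q\ge1$. A \emph{bank} is a tuple $(X_0,X_1,\dots,X_q)$ of set variables. An assignment gives the variables of each bank pairwise disjoint sets of colors, from an infinite supply, with $|X_0|=1$ and $|X_1|=\dots=|X_q|=g$. An \emph{atom} is a pair $(\mathcal P,\mathcal N)$ of sets of variables, possibly from different banks, with $\mathcal P\neq\emptyset$. It is true if some color lies in every set of $\mathcal P$ and in no set of $\mathcal N$.

A \emph{bank formula} is a sequence of clauses, each a nonempty disjunction of atoms. It is satisfied if all its clauses are. A bank is \emph{alive} from the first clause that mentions it to the last. The \emph{width} of the formula is the largest number of banks alive at one clause.

\begin{lemma}\label{lem:game}
From a bank formula of width $h$ we can construct, in time polynomial in its size, $g$ and $q$, an ASHG that has a stable partition if and only if the formula is satisfiable. The game has degree at most $\max\{3,2gq\}$, absolute weights at most $q$, and a path decomposition of width $h+O(1)$.
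\end{lemma}

\begin{proof}
Write $y\sim y'$ if two agents share a coalition. We use three gadgets. None of them adds outgoing arcs to its arguments $y,y'$.
\begin{enumerate}
\item \textbf{Inequality} $\Neq(y,y')$. Add agents $a,b$ with $w(a,y)=w(a,b)=-1$, $w(b,a)=1$ and $w(b,y')=-1$. In a stable partition, $a$ is with neither $y$ nor $b$. So $b$ has utility at most $0$, and she would gain by joining $a$ unless $a\sim y'$. Hence $y\not\sim y'$. Conversely, if $y\not\sim y'$, put $a$ with $y'$ and leave $b$ alone. Both are then stable.

\item \textbf{Comparator} $u=\Cmp(y,y')$. Add an agent $u$ with $w(u,y)=1$ and $w(u,y')=-1$, and add $\Neq(u,y)$. In a stable partition $u\not\sim y$, and $u$ would gain by joining $y$ unless $y\sim y'$. Conversely, if $y\sim y'$, then $u$ has utility $0$ everywhere and may be placed anywhere except with $y$. We write $\Eq(y,y')$ for a comparator that is not used further. In the intended partition it is alone.

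\item \textbf{Selector} $s=\Sel(y,y')$. Add an agent $s$ with $w(s,y)=w(s,y')=1$. She is stable exactly when $s\sim y$ or $s\sim y'$.
\end{enumerate}
We also create one agent $f$ with no outgoing arcs. A \emph{chain} over agents $y_1,\dots,y_l$ consists of $s_0=f$ and $s_i=\Sel(s_{i-1},y_i)$ for $i=1,\dots,l$. Its \emph{end} $s_l$ must be with one of $f,y_1,\dots,y_l$, and each of these choices can be realized.

\emph{Banks.} Let $m=gq$, and let $\rho_i=\lceil i/g\rceil$ for $i\in[m]$. Each bank is represented by a sequence of agents called \emph{hubs}. Its first hub is created when the bank becomes alive. An \emph{access} to a bank with current hub $x$ creates the next hub $x'$ and an agent $z$ with no outgoing arcs. For each $i\in[m]$ it also creates two \emph{ports}
\[
v_i=\Cmp(z,x),\qquad u_i=\Cmp(z,x'),
\]
the gadget $\Eq(v_i,u_i)$, and the arcs $w(x,v_i)=-\rho_i$ and $w(x',u_i)=\rho_i$.

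The two ends of the sequence are treated differently. The last hub has no outgoing arcs. The first hub $x$ has $w(x,v_i)=1$ for all $i$, and a helper $x^*$ with $w(x,x^*)=w(x^*,x)=1$.

In an access, $z$ is the \emph{representative} of $X_0$. The agents $u_i$ with $\rho_i=j$ are the representatives of $X_j$.

\emph{Clauses.} Process the clauses in order. For each atom $(\mathcal P,\mathcal N)$ of the current clause, create an agent $y$ with no outgoing arcs. For each $X\in\mathcal N$, access its bank and add $\Neq(y,u)$ for every representative $u$ of $X$. For each $X\in\mathcal P$, access its bank, build a chain over the representatives of $X$, and add $\Eq$ between $y$ and the end of that chain. Finally, build a chain over the agents $y$ of the clause, and add $\Neq$ between its end and $f$.

\emph{From a stable partition to an assignment.} Use the coalitions as colors. In each access the gadgets force $x\sim z\sim x'$ and $v_i\sim u_i\not\sim z$. The first hub is with her helper and with none of her ports, so her utility is $1$. Her $m$ ports are therefore in pairwise different coalitions.

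Consider a hub that is neither first nor last, and suppose that her ports from the earlier access are in $m$ different coalitions. She is with none of her ports, so her utility is $0$. Her weights sum to zero, so stability forces her utility to be exactly $0$ for every coalition. Each of the $m$ coalitions thus contains a port from the later access. There are only $m$ such ports, so each coalition contains exactly one, and it has the same value of $\rho$ as the earlier port.

By induction, the representatives of a variable occupy the same set of coalitions in every access. These sets have the required sizes and are disjoint within a bank, so they form an assignment. In each clause, some agent $y$ is not with $f$. Her coalition lies in every set of $\mathcal P$ and in no set of $\mathcal N$, so her atom is true.

\emph{From an assignment to a stable partition.} Make one coalition for each color used, and a new one for $f$. Put the hubs, the helper and the agents $z$ of a bank in the color of $X_0$. In every access, distribute the pairs $v_i,u_i$ with $\rho_i=j$ bijectively over the colors of $X_j$. The first hub has utility $1$ and cannot get more. All other hubs have utility $0$ everywhere.

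In each clause choose a true atom, and put its agent $y$ in a witnessing color. Put the other agents $y$ with $f$. All chains and gadgets can now be completed as described above.

\emph{Width.} Follow the order of the construction, handling the indices $i$ of an access one at a time. The bag holds the current hub of each alive bank and, during an access, one more hub. It also holds $f$, the current $z$ and $y$, the latest selectors of the two open chains, and the constantly many agents being created. So each bag has at most $h+1$ hubs and $O(1)$ other agents.

\emph{Degree.} Hubs have degree at most $2m$. Every other agent has at most two outgoing arcs, and she receives an arc from a hub only if she has an arc to that hub.

For each non-hub $y$, list the non-hubs $a_1,\dots,a_l$ with an arc to $y$, in the order in which these arcs are covered by the decomposition. Add \emph{followers} $y^1,\dots,y^l$ with $w(y^i,y^{i-1})=1$, where $y^0=y$. Redirect the arc from $a_i$ to end at $y^i$. A follower is stable exactly when she is with her predecessor, so the new game is equivalent to the old one. Non-hubs now have degree at most $3$. Keeping the latest follower of $y$ in the bags that contain $y$, with one extra vertex while advancing to the next follower, raises the width by $O(1)$.
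\end{proof}

\begin{lemma}\label{lem:sat}
Let $q\ge1$ and $r\ge2$ be powers of two, and let $g,h\ge1$. Put $R=2qr$ and $s=\lceil\log_Rg\rceil$. Suppose that a 3-CNF formula $\phi$ has a path decomposition with bags of size at most $h(gq+1)\log(qr)$. Then in time polynomial in $|\phi|,g,h,q,r$ we can construct an equisatisfiable bank formula of width $h+2r(s+1)+O(1)$.
\end{lemma}

\begin{proof}
\emph{Palette.} The intended colors are the pairs $(\beta,a)$ with $0\le\beta<g$ and $a\in\mathbb Z_R$. Let $\beta_1,\dots,\beta_s$ be the digits of $\beta$ in base $R$, and put $\beta_0=0$. For $0\le j\le s$ and $a'\in\mathbb Z_R$, create a \emph{palette variable} $Y_{j,a'}$ with intended value
\[
\{(\beta,a):a+\beta_j=a'\}.
\]
For fixed $j$ these are $R$ disjoint sets of size $g$. We place them in positions $X_1,\dots,X_q$ of $2r$ banks, whose positions $X_0$ are intended to hold a further color.

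In an arbitrary assignment, say that a color has \emph{name} $(\beta,a)$ if the palette variables containing it are exactly $Y_{j,a+\beta_j}$ for $0\le j\le s$. A color has at most one name, since $j=0$ determines $a$ and the other indices then determine $\beta$. In the intended assignment, each color $(\beta,a)$ has itself as its name. For a non-palette variable $X$, the statement ``$X$ contains a color named $(\beta,a)$'' is an atom, which we denote by $[X,\beta,a]$.

\emph{Cells.} A \emph{cell} is a pair $(X,\beta)$, where $X$ is a variable of a non-palette bank and $0\le\beta<|X|$. Each such bank has $gq+1$ cells. When the bank is created, we add the clause $\bigvee_a[X,\beta,a]$ for each of its cells. These clauses demand colors with $|X|$ different names in a set of size $|X|$. So for each cell exactly one atom $[X,\beta,a]$ is true, and we call $a\in\{0,\dots,R-1\}$ the \emph{value} of the cell.

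Any constraint on the values of at most four cells can now be written with at most $R^4$ clauses. For each forbidden tuple, take the disjunction of the atoms that give one of the cells a different value.

The cells of a bank with the same $\beta$ form a \emph{block}, which has at most $q+1$ cells. With the intended palette, any choice of values that are distinct within each block comes from a valid assignment.

\emph{Words.} To store arbitrary data despite this distinctness condition, we use the Lehmer code. If the cells of a block have values $a_0,a_1,\dots$, define the \emph{word} of its $i$-th cell as
\[
a_i-|\{j<i:a_j<a_i\}|.
\]
Every sequence of words in $\{0,\dots,qr-1\}$ arises from distinct values. Indeed, we can take $a_i$ to be the unused value of the desired rank, because at least $R-q\ge qr$ values are unused.

To \emph{read} the $i$-th cell, create scratch cells $y_0,\dots,y_i$, each in a new bank, with the constraints
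\[
y_0=a_i,\qquad y_{j+1}\equiv y_j-[a_j<a_i]\pmod R .
\]
These constraints have a unique solution, in which $y_i$ is the word. The other cells of the scratch banks can be filled with any values that keep their blocks distinct. Only two scratch banks are alive at a time during a read.

\emph{The formula.} We maintain $h$ current data banks. The lowest $\log(qr)$ bits of their words provide $h(gq+1)\log(qr)$ bit positions. Each variable of $\phi$ occupies an interval of bags. So we can greedily assign positions to the variables, giving different positions to variables that share a bag.

Scan the bags from left to right. When a variable first appears, replace the data bank containing its position by a new bank. For each cell, read the old and the new copy, and require that they agree in all bit positions except that of the new variable. Each clause of $\phi$ is handled at one bag containing its variables, after these have appeared. There we read the at most three relevant cells and require that their bits satisfy the clause.

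In any satisfying assignment of the bank formula, the bit of a variable stays constant throughout its interval. These bits therefore satisfy $\phi$. Conversely, a satisfying assignment of $\phi$ specifies words for all data banks, with unused bits set to zero, and we have seen that these words can be realized. At any time the alive banks are among the $2r(s+1)$ palette banks, $h+1$ data banks and $O(1)$ scratch banks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Assume $\eps<1$ and put $\eta=\eps/10$. Take $\delta\le\eta$ small enough that $p\ge1/\delta$ is large in terms of $\eta$. Here $Q=pW$.

Let $q$ be the largest power of two not exceeding $\max\{1,\eta W/3\}$, and let $g=\lfloor d/q\rfloor$. Either $q=1$ or $q\le\eta\Delta/3\le\eta d$. In both cases $(1-\eta)d\le gq\le d$. Also $\eta W/6\le q\le W$.

Let $r$ be the largest power of two not exceeding $p^{1-2\eta}$, and let $h=\lceil(1-\eta)p\rceil$. Then
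\[
qr\ge\eta Wp^{1-2\eta}/12\ge Q^{1-3\eta}.
\]
Hence
\[
h(gq+1)\log(qr)\ge(1-\eta)^2(1-3\eta)F\ge(1-\eps)F+1,
\]
so Lemma~\ref{lem:sat} applies. Since $R\ge Q^{1/2}$ and $g\le\Delta\le Q^{p^\eta}$, we have $s\le2p^\eta+1$. Thus $2r(s+1)\le8p^{1-\eta}$. Lemma~\ref{lem:game} now gives a game of width at most $h+8p^{1-\eta}+O(1)\le p$. Its degree is at most $\max\{3,2d\}\le\Delta$, and its absolute weights are at most $q\le W$.
\end{proof}

To state the consequences for all ranges at once, define a \emph{regime} to be a polynomial-time computable map from integers $\kappa$, given in unary, to triples $(p,\Delta,W)$ with $F(p,\Delta,W)=(1+o(1))\kappa$. An algorithm for a regime needs to handle only instances whose parameters are bounded by one of these triples, and its time is measured in terms of that triple. Each of the following gives a regime:
\begin{itemize}
\item $\Delta\ge3$ fixed, $W=1$, and $p$ growing;
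\item $p$ fixed, and $W=\Delta$ growing;
\item $\Delta=\lceil\log p\rceil$ or $\Delta=\lceil p^c\rceil$ for a fixed rational $c>0$, with $W=1$ or $W=\Delta$.
\end{itemize}

\begin{corollary}\label{cor:seth}
Assume the pw-SETH. For every $\eps>0$ there is $\delta>0$ such that \NS\ cannot be solved in time $2^{(1-\eps)F}(nW)^{O(1)}$ in any regime of $\delta$-admissible triples.

Conversely, if the pw-SETH is false, there is $\eps>0$ such that \NS\ can be solved in time $2^{(1-\eps)F(p,\Delta,W)}(n+\log W)^{O(1)}$ for all $p\ge1/\eps$ and all $\Delta,W$.
\end{corollary}

\begin{proof}
Assume $\eps<1$ and take $\delta$ from Theorem~\ref{thm:red} for $\eps/4$. Given a formula of large width $\pi$, use the triple for $\kappa=\lceil(1+\eps/2)\pi\rceil$. Then $(1-\eps/4)F\ge\pi$, so the reduction applies. It takes polynomial time because $p\Delta=O(\kappa)$. The assumed algorithm would decide the formula in time $2^{(1-\eps/2+o(1))\pi}|\phi|^{O(1)}$.

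For the converse, encode the dynamic program of Section~\ref{sec:alg}, on a path decomposition, as a CNF formula. Each vertex has $\lceil\log k\rceil$ variables for its color. It also has a new group of $d\log Q+O(\Delta)$ variables for its state when it is introduced and whenever one of its edges is introduced. Each step of the program is a constraint on $O(\Delta\log Q)$ variables, which we write with $Q^{O(\Delta)}$ clauses. The formula is satisfiable exactly when the program accepts. It has size $Q^{O(\Delta)}n^{O(1)}$ and width $F+O(p\Delta+\Delta\log Q)=(1+o(1))F$ as $p\to\infty$. Apply the faster SAT algorithm.
\end{proof}

Below, $o(F)$ means $F/\iota(F)$ for a computable, non-decreasing and unbounded function $\iota$.

\begin{corollary}\label{cor:w1}
There is $\delta>0$ such that, if $\mathrm{FPT}\ne\mathrm W[1]$, then \NS\ cannot be solved in time $2^{o(F)}(nW)^{O(1)}$ in any regime of $\delta$-admissible triples.
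\end{corollary}

\begin{proof}
Consider the problem of finding a clique of size $l$ in a graph with $N\ge l$ vertices. Encode the $l$ chosen vertices in binary, and forbid each invalid pair by a clause. This gives a formula of size $N^{O(1)}$ and, after conversion to 3-CNF, of width $O(l\log N)$. Theorem~\ref{thm:red} with $\eps=1/2$ turns it into a game with $F=\Theta(l\log N)$. If $\iota(F)\ge l$, the assumed algorithm takes time $N^{O(1)}$. Otherwise $N$ is bounded by a computable function of $l$. So \textsc{Clique} would be in FPT.
\end{proof}

\section{Connected Partitions}

If coalitions must be connected, at most $t+1$ of them can cross a bag. This lowers the base from $t\Delta$ to $t$, but leaves the order of the exponent unchanged.

\begin{theorem}\label{thm:conn}
\CNS\ can be solved in time $t^{O(t\Delta)}(n+\log W)^{O(1)}$.

Moreover, there are constants $c,p_0>0$ such that, for all $p\ge p_0$ and $\Delta\ge3$, satisfiability of 3-CNF formulas of width at most $cp\Delta\log p$ reduces to \CNS\ with pathwidth at most $p$, degree at most $\Delta$ and $W\le2^\Delta$. The reduction takes time polynomial in $|\phi|$, $p$ and $\Delta$.
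\end{theorem}

As in Corollary~\ref{cor:w1}, this excludes time $p^{o(p\Delta)}(n+\log W)^{O(1)}$ unless $\mathrm{FPT}=\mathrm W[1]$. The conclusion holds along any polynomial-time computable choice of pairs $(p,\Delta)$ with $p\ge p_0$ and $p\Delta\log p=\Theta(\kappa)$.

\begin{proof}
For the upper bound we reanalyze the dynamic program of \cite[Section 4.2]{HL}. Its signatures contain two partitions of the bag. For each bag vertex $x$, they also contain her current utility for each coalition meeting the bag, and her best utility for a coalition that is already complete. These numbers are determined by labeling each neighbor of $x$ with a class of the bag, with ``best complete coalition'', or with ``other''. There are at most $(t+3)^\Delta$ such labelings. So only $t^{O(t\Delta)}$ signatures arise from partial solutions. Storing only these, the program runs in time polynomial in their number and in the input size.

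For the reduction, let $m=\lfloor(\Delta-1)/2\rfloor$. Use banks with $g=1$ and $q=m$, but allow the singletons $X_1,\dots,X_m$ to coincide with each other, though not with $X_0$. In Lemma~\ref{lem:game}, set $\rho_i=2^i$, and remove the helper and the outgoing arcs of each first hub. A hub between two accesses still has utility $0$ for every coalition. By uniqueness of binary expansions, her two ports with index $i$ share a coalition. The rest of that proof is unchanged, and hubs have degree at most $2m\le\Delta-1$.

Let $R$ be the power of two in $(p/16,p/8]$. Use palette variables $Y_0,\dots,Y_{R-1}$, each in its own bank. A color has name $a$ if $Y_a$ is the only palette variable containing it. In a data bank, each of $X_1,\dots,X_m$ is a cell whose value is the name of its color, and this value directly stores $\log R$ bits. With $\lfloor p/2\rfloor$ data banks we have $\Omega(p\Delta\log p)$ bit positions. We encode $\phi$ as in Lemma~\ref{lem:sat}. The resulting game has width at most $p/2+R+O(1)$.

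In the intended assignment, all variables $X_0$ hold one extra color and all other variables hold palette colors. Counting the coalition of $f$, the intended partition has $R+2$ \emph{main} coalitions. Every other coalition consists of one agent and her followers, and is already connected.

We finish by adding new agents and arcs of weight zero. Add $R+2$ paths, called \emph{rails}. For each agent other than a follower, attach a new path of $R+2$ vertices to her last follower, or to herself if she has none. Make the $i$-th vertex of this path adjacent to a vertex of the $i$-th rail that is used for no other path. Order the rail vertices according to the path decomposition. Then the width grows by $R+O(1)$, so it is at most $p$ for large $p$. The degree is at most $\Delta$.

The new agents affect no utilities. Hence any stable partition restricts to a stable partition of the previous game, and then $\phi$ is satisfiable. Conversely, if $\phi$ is satisfiable, extend the intended partition by putting the $i$-th rail in the $i$-th main coalition and each attached path with its agent. This partition is stable, and all its coalitions are connected.
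\end{proof}

\section{Conclusions and Open Problems}

Under the pw-SETH, \NS\ with unrestricted weights has parameter dependence $(t\Delta)^{(1\pm o(1))(\lfloor\Delta/2\rfloor+1)t}$ for both treewidth and pathwidth, and weights at most $\Delta$ suffice for hardness.

Three questions remain. First, our lower bound does not cover small weights combined with very large degree, such as $W=1$ and $\Delta\ge2^t$. We expect faster algorithms to exist there. Second, the leading constant is determined only as the width grows, and not for small fixed widths. Third, we have not determined the leading constant for \CNS.

\begin{thebibliography}{99}\small

\bibitem{ABZ} A. Amanov, M. van den Berg, and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{BCLP} C. Brand, R. Curticapean, B. Li, and K. Pratt. Faster convolutions: Yates and Strassen revisited. arXiv:2505.22410, 2025.

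\bibitem{book} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7:49--65, 1987.

\bibitem{HKL} T. Hanaka, N. K\"ohler, and M. Lampis. Core stability in additively separable hedonic games of low treewidth. In \emph{ISAAC}, 2024.

\bibitem{HL} T. Hanaka and M. Lampis. Hedonic games and treewidth revisited. In \emph{ESA}, 2022. arXiv:2202.06925.

\bibitem{KPS} S. Kasliwal, A. Polak, and P. Sharma. 3SUM in preprocessed universes: faster and simpler. In \emph{SOSA}, 2025. arXiv:2410.16784.

\bibitem{pwSETH} M. Lampis. The primal pathwidth SETH. In \emph{SODA}, 2025. arXiv:2403.07239.

\bibitem{LL} M. Lampis and Y. Lu. Pure Nash equilibria in graphical games of bounded width revisited. In \emph{ESA}, 2026. arXiv:2607.07627.

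\bibitem{SH} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{Molter} H. Molter. Running-time lower bounds under $\mathrm{FPT}\ne\mathrm W[1]$. arXiv:2611.26080, 2026.

\bibitem{NSS} M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.

\bibitem{noETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.

\bibitem{ninefourths} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{Peters} D. Peters. Graphical hedonic games of bounded treewidth. In \emph{AAAI}, 2016.

\bibitem{Strassen} V. Strassen. The asymptotic spectrum of tensors. \emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\bibitem{Uz} P. Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

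\end{thebibliography}

\end{document}
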